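\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FR}{\operatorname{FillRad}}

\begin{document}

\title[Hofer-Zehnder capacity and filling radius]{Hofer-Zehnder capacity and the filling radius of inessential manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a closed oriented Riemannian $n$-manifold is rationally inessential at scale $L$, then the $\pi_1$-sensitive Hofer-Zehnder capacity of its unit disk cotangent bundle is at most $(3n+2)L$. The scale measures only the edges and triangles of a filling. We deduce estimates from both sides, in terms of the filling radius and the filling length, for the action at which the fundamental class dies in equivariant symplectic homology.
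\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n\geq 2$, and let $DM$ be its unit disk cotangent bundle. Frauenfelder and Pajitnov \cite{FP} showed that the $\pi_1$-sensitive Hofer-Zehnder capacity $c^0_{HZ}(DM)$ is finite when $M$ is rationally inessential, and they asked how such capacities are related to systolic geometry. Their argument passes to a localization and gives no estimate. Our main result is a bound which involves neither the curvature, nor the diameter, nor the volume of $M$.

\begin{theoA}
If $M$ is rationally inessential at scale $L$, then
$$c^0_{HZ}(DM)\leq (3n+2)L .$$
In particular $M$ has a nonconstant contractible closed geodesic of length at most $(3n+2)L$.
\end{theoA}

The hypothesis is made precise in Definition \ref{d:scale}. It says that a fine triangulation of $M$ bounds a rational chain in an abstract complex, whose edges can be drawn in $M$ with length at most $L$, and whose triangles can be swept out by paths of length at most $2L$. The triangles may have any area. The simplices of dimension three and higher need not map to $M$ at all, so no control of higher homotopy is assumed. Every rationally inessential manifold satisfies the hypothesis for some $L$.

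The proof estimates the length $w(M)$ at which the fundamental class dies in the equivariant homology of the free loop space. This number turns out to be governed by two invariants of Gromov. One is the filling radius $\rho(M)$, taken equivariantly in the universal cover. The other is the filling length function $\varphi$, which tells how much a null-homotopic loop has to be stretched in order to be contracted.

\begin{theoB}
If $M$ is rationally inessential, then $c^0_{HZ}(DM)\leq w(M)$ and
$$4\rho(M)\ \leq\ w(M)\ \leq\ (2n+2)\,\varphi\big(6\rho(M)\big).$$
\end{theoB}

Thus for metrics with $\varphi(r)\leq Cr$ the symplectic invariant $w(M)$ equals the filling radius up to a factor depending only on $C$ and $n$. Example \ref{e:ellipsoid} shows that the upper bound for $w(M)$ fails without $\varphi$. With a theorem of Guth we obtain a bound for the capacity when the balls in the universal cover have small volume (Corollary \ref{c:guth}).

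Other finiteness criteria for the capacity are due to Irie \cite{Irie}, to Albers, Frauenfelder and Oancea \cite{AFO}, and to Barraud, Damian, Humili\`ere and Oancea \cite{BDHO}. Exact values are known for some special metrics, see \cite{BS} and the references there. On the Riemannian side, the filling radius is known to bound the length of a stationary $1$-cycle \cite{NR1}, and the volume bounds the length of a geodesic loop \cite{Sab}. Neither of these need be a closed geodesic. For simply connected manifolds, Nabutovsky and Rotman \cite{NR2} estimate the homotopy classes of the loop space by the diameter and the filling length. In Theorem B the filling radius takes the place of the diameter, and the fundamental group is arbitrary.

We follow the route of \cite{FP} through the theorems of Irie and Viterbo. What has to be added is a form of Goodwillie's theorem \cite{Good} which keeps track of lengths. We prove it in Section \ref{s:good}, by adapting Goodwillie's argument to an algebra of words built from the filling.

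The results are confined to inessential manifolds. We do not decide whether the capacity is finite for essential ones, and in particular we do not settle the case of hyperbolic surfaces raised in \cite{Open}.

All homology groups have rational coefficients.

\section{The Hofer-Zehnder capacity and Irie's theorem}

We use the conventions of \cite{FP}; see also \cite{HZ}. Let $H\geq 0$ be a smooth function with compact support in the interior of $DM$, which attains its maximum on an open set and has no critical values besides $0$ and $\max H$. Call $H$ \emph{admissible} if its Hamiltonian flow has no nonconstant contractible orbit of period at most one. Then $c^0_{HZ}(DM)$ is the supremum of $\max H$ over admissible $H$. Functions of $|p|$ show that it is at least the length of the shortest nonconstant contractible closed geodesic.

Let $\Lambda^\ell$ be the space of contractible $\ell$-Lipschitz loops $\R/\Z\to M$, with the uniform topology and the rotation action. The constant loops give a homomorphism
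\begin{equation}\label{f:const}
H_*(M)\otimes H_*(\CP^\infty)\longrightarrow H^{S^1}_*(\Lambda^\ell).
\end{equation}

\begin{defi}
For $k\geq0$ let $w_k(M)$ be the infimum of the numbers $\ell$ such that \eqref{f:const} sends $[M]\otimes[\CP^k]$ to zero. Put $w(M)=w_0(M)$.
\end{defi}

Let $a>0$ not be the length of a contractible closed geodesic, and let $G$ be a Hamiltonian on $T^*M$ equal to $a|p|+\mathrm{const}$ at infinity. Denote by $HF(G)$ the $S^1$-equivariant Floer homology of its contractible orbits \cite{Vit1,BO}. It depends only on $a$, and we also write $HF^a$. The filtration by the action $\int p\,dq-\int G\,dt$ gives quotient groups $HF^{>b}(G)$.

\begin{theo}[Viterbo \cite{Vit2}]\label{t:vit}
The group $HF^a$ is isomorphic to the $S^1$-equivariant homology of the space of contractible loops with $\int|\dot\gamma|^2\leq a^2$, compatibly with increasing $a$. For small $a$ this is the Thom isomorphism
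$$H_{*+n}(DM,\partial DM)\otimes H_*(\CP^\infty)\cong H_*(M)\otimes H_*(\CP^\infty).$$
\end{theo}

See also \cite{AS,SW,Web}. If $M$ is not spin, the Floer complex is understood to be twisted by the sign local system obtained by transgression from the second Stiefel-Whitney class \cite{Abo}. This system is trivial on constant loops and does not affect the next proof, which is the argument of \cite[Corollary 3.5]{Irie} and \cite[Theorem 3.1]{FP}.

\begin{prop}\label{p:irie}
We have $c^0_{HZ}(DM)\leq w(M)$.
\end{prop}

\begin{proof}
Suppose that $H$ is admissible and that $w(M)<a<b<\max H$, where $a$ is not the length of a contractible closed geodesic. For $\ell<a$, mollification maps $\Lambda^\ell$ equivariantly to the loops with $\int|\dot\gamma|^2\leq a^2$ and fixes the constant ones. By Theorem \ref{t:vit} the class $e=[DM]\otimes[pt]$ therefore dies in $HF^a$.

For $s>0$ put $G_s=-H+s\,h(|p|)$, where $h\geq0$ is convex and nondecreasing, $h(|p|)$ vanishes near the support of $H$, and $h'=1$ on $[1,\infty)$. Let $\epsilon$ be small. For $0<t\leq1$ the contractible $1$-periodic orbits of $tG_\epsilon$ are constant, with actions $0$ and $t\max H$. Letting $t$ decrease, we identify the map $HF(G_\epsilon)\to HF^{>b}(G_\epsilon)$ with its Morse theoretic counterpart
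$$H_*(DM,\partial DM)\otimes H_*(\CP^\infty)\to H_*(DM,\{H\leq b\})\otimes H_*(\CP^\infty).$$
The image of $e$ is nonzero, because $\{H>b\}$ is a nonempty open set.

For $s\leq a$ the orbits of $G_s$ outside the support of $H$ have action at most $a$. The orbits of action greater than $b$ are thus the maxima of $H$, near which $G_s$ does not depend on $s$. Hence the continuation map $HF^{>b}(G_\epsilon)\to HF^{>b}(G_a)$ is an isomorphism. It follows that $e$ survives in $HF(G_a)=HF^a$, a contradiction.
\end{proof}

\section{Manifolds which are inessential at a given scale}

By a \emph{path} we mean a $1$-Lipschitz map $[0,a]\to M$, and we call $a\geq0$ its \emph{duration}. Paths are topologized by convergence of the durations and uniform convergence. Concatenation is continuous and associative, and it adds durations. A homotopy is \emph{within $\ell$} if it fixes the end points and consists of paths of duration at most $\ell$. By approximation with broken geodesics this is the usual notion of a homotopy through curves of length at most $\ell$.

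A triangulation $K$ of $M$ is called \emph{$L$-fine} if the inclusion of each simplex in $M$ is $1$-Lipschitz for the metric of a regular Euclidean simplex of side $L$. Its edges are then paths of duration $L$. We order the vertices and regard $K$ as a $\Delta$-complex, that is, as a complex of ordered simplices in which identifications of faces are allowed.

\begin{defi}\label{d:scale}
The manifold $M$ is \emph{rationally inessential at scale $L$} if there is a finite $\Delta$-complex $Z$, containing an $L$-fine triangulation $K$ of $M$, with the following properties.
\begin{description}
\item[(i)] The fundamental class of $K$ vanishes in $H_n(Z)$.
\item[(ii)] The inclusion of the $1$-skeleton of $K$ in $M$ extends to the $1$-skeleton of $Z$, each edge being mapped to a path of duration at most $L$.
\item[(iii)] For every triangle of $Z$ and every ordering $i,j,k$ of its vertices, the paths of its edges satisfy $p_{ij}p_{jk}\simeq p_{ik}$ within $2L$.
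\end{description}
\end{defi}

We now recall the two invariants of Theorem B. Let $\pi=\pi_1(M)$ and let $\widetilde M$ be the universal cover. For $r>0$ let $C_*(r)$ be the chain complex spanned by the $\pi$-orbits of tuples $(y_0,\dots,y_q)$ of points of $\widetilde M$ with mutual distances less than $r$. Sending a small singular simplex to the vertices of its lift defines a homomorphism $H_*(M)\to H_*(C(r))$.

\begin{defi}
The \emph{equivariant filling radius} of $M$ is
$$\rho(M)=\tfrac12\inf\{r\mid [M]\text{ vanishes in }H_n(C(r))\}.$$
The \emph{filling length} $\varphi(r)$ is the infimum of the numbers $\ell>r$ for which there is an $r'>r$ such that every null-homotopic based loop of duration at most $r'$ contracts within $\ell$.
\end{defi}

The union of the complexes $C_*(r)$ computes $H_*(\pi)$. So $\rho(M)$ is finite exactly when $M$ is rationally inessential. For simply connected $M$ it is the filling radius of \cite{Gr1} with rational coefficients, see \cite{LMO}. The function $\varphi$ is the right continuous version of the filling length of \cite{Gr2}, and it is finite by compactness.

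\begin{prop}\label{p:lower}
We have $4\rho(M)\leq w(M)$.
\end{prop}

\begin{proof}
Let $\ell>w(M)$. A fundamental cycle of $M$ bounds a singular chain $c$ in the Borel construction $B=\Lambda^\ell\times_{S^1}ES^1$. Since our loops are contractible, the loops in $\widetilde M$ form a $\pi$-covering $\widetilde B$ of $B$. For each point of $\widetilde B$ choose a point on the image of its loop, in a $\pi$-equivariant but not necessarily continuous way.

Subdivide $c$ until the images of the loops in each lifted simplex are $\epsilon$-close in the Hausdorff distance. Each image has diameter at most $\ell/2$. The points chosen at the vertices thus define a chain in $C_{n+1}(\ell/2+2\epsilon)$, whose boundary represents $[M]$. Hence $2\rho(M)\leq\ell/2+2\epsilon$.
\end{proof}

\begin{prop}\label{p:upper}
A rationally inessential manifold $M$ is rationally inessential at every scale $L>\frac23\varphi(6\rho(M))$.
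\end{prop}

\begin{proof}
Put $\ell=3L/2$. There is an $r>2\rho(M)$ with $3r\leq\ell$ such that null-homotopic loops of duration at most $3r$ contract within $\ell$. Take an $r/2$-fine triangulation $K$. Its fundamental cycle bounds a chain in $C_{n+1}(r)$. Let $Z$ be the $\Delta$-complex formed by $K$, by the orbits of tuples which occur in this chain, and by their faces.

To an edge $(y_0,y_1)$ outside $K$ assign the projection of a minimizing geodesic from $y_0$ to $y_1$. All edges of $Z$ then have length at most $r$, and the boundary of every triangle is null-homotopic. The homotopies
$$p_{ij}p_{jk}\simeq (p_{ij}p_{jk}p_{ki})\,p_{ik}\simeq p_{ik}$$
can be carried out within $\ell+r\leq 2L$. Slowing the edges of $K$ down to duration $L$ preserves this property.
\end{proof}

\section{A filtered form of Goodwillie's theorem}\label{s:good}

This section is purely algebraic. We first recall some facts from \cite[Sections 2.1 and 7.2]{Lod}.

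A \emph{precyclic complex} $X$ is a sequence of nonnegatively graded chain complexes $X_s$, $s\geq0$, with face maps and cyclic operators which satisfy the usual identities. Degeneracies are not required. Its cyclic homology $HC_*(X)$ is the homology of the cyclic bicomplex, each column of which is a copy of $\bigoplus_s X_s$. Deleting the first two columns defines the operator $S\colon HC_{*+2}(X)\to HC_*(X)$. Over $\Q$ the bicomplex is quasi-isomorphic to the Connes complex $C^\lambda(X)$, the quotient of the first column by the cyclic operators.

If $X$ consists of the singular chains of a cyclic space $N$, there is a homomorphism
\begin{equation}\label{f:jones}
HC_*(X)\longrightarrow H_*^{S^1}(|N|),
\end{equation}
which turns $S$ into the cap product with a generator of $H^2(\CP^\infty)$ \cite{BF,Good,Jon}. It is an isomorphism for cyclic sets. It comes from natural chain maps and quasi-isomorphisms, so it is compatible with the exact sequences of pairs.

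Fix a finite $\Delta$-complex $Z$, a subcomplex $K$, and an integer $m\geq2$. Let $\sigma$ be a simplex of $Z$, regarded as an abstract simplex with distinct vertices. For each string $t=(i_0,\dots,i_q)$ of vertices of $\sigma$, with $q\geq1$ and with repetitions allowed, we introduce the following letters going from $i_0$ to $i_q$:
\begin{itemize}
\item a letter $x_t$ of degree $q-1$ and \emph{weight} $q$;
\item a letter $r_t$ of degree $q-2$ and weight $q$, provided that $q\geq3$ and the face spanned by $t$ does not belong to $K$.
\end{itemize}
For the other strings put $r_t=0$. Note that every letter $r_t$ has positive degree. On the span of the nonempty composable monomials define a derivation $d$ by
\begin{equation}\label{f:diff}
dx_t=\partial x_t+r_t,\qquad dr_t=-d(\partial x_t),
\end{equation}
where
$$\partial x_t=\sum_{a=1}^{q-1}(-1)^a\big(x_{i_0\dots i_a}\,x_{i_a\dots i_q}-x_{i_0\dots\widehat{i_a}\dots i_q}\big).$$
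The derivation $\partial$ is the differential of Adams' cobar construction \cite{Ad}, and $\partial^2=0$. It follows that every monomial of $dr_t$ contains exactly one letter $r$, and that \eqref{f:diff} is consistent with our convention $r_t=0$. By definition the derivation $d^2$ vanishes on the letters $x_t$. Hence it vanishes on $r_t=dx_t-\partial x_t$, and $d^2=0$. One may think of $x$ as a connection with curvature $r$, as in the noncommutative Weil algebra \cite{Qui}. The connection is flat over $K$ and on pairs and triples of vertices.

Let $X_s(\sigma)$ be spanned by the \emph{words} $a_0\otimes\dots\otimes a_s$ of total weight at most $m$, where the $a_i$ are nonempty monomials which are composable in cyclic order. The differential $d$ does not increase the weight. The face maps multiply neighbouring monomials, and the cyclic operator rotates them with the usual signs. We identify a word in a face of $\sigma$ with the same word in $\sigma$, and obtain a precyclic complex $X(Z')$ for each subcomplex $Z'$ of $Z$.

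Let $F^j\subset X(Z)$ be spanned by the words with at least $j$ letters $r$. These are precyclic subcomplexes. Let $\bar X(Z')$ be the quotient of $X(Z')$ by the words containing a letter $r$. Thus $\bar X(Z)=X(Z)/F^1$ and $\bar X(K)=X(K)$.

\begin{lemm}\label{l:flat}
In degrees at most $m-2$ there is an isomorphism
$$HC_*(\bar X(Z'))\cong H_*(Z')\otimes H_*(\CP^\infty),$$
which is natural in $Z'$ and compatible with $S$.
\end{lemm}

\begin{proof}
Let $O(\sigma)$ be the cyclic set whose $s$-simplices are all $(s+1)$-tuples of vertices of $\sigma$. Gluing along faces gives a cyclic set $O(Z')$. A point of $|O(\sigma)|$ is a step function from the circle to the vertices of $\sigma$, and its mean value is a point of $\sigma$. This defines an $S^1$-invariant map $|O(Z')|\to|Z'|$. It is a homotopy equivalence, because each $|O(\sigma)|$ is contractible. By \eqref{f:jones} the cyclic homology of $\Q O(Z')$ is $H_*(Z')\otimes H_*(\CP^\infty)$.

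Define a precyclic map $\bar X(Z')\to\Q O(Z')$ by sending a word of degree zero to the tuple of the end points of $a_0,\dots,a_s$, and the other words to zero. It suffices to show that $\bar X_s(Z')\to\Q O_s(Z')$ is a quasi-isomorphism for $s\leq m-1$.

Filter $\bar X_s(Z')$ by the weight. In the associated graded complex only those terms of $\partial$ remain which cut a string in two. This complex splits according to the sequences of all vertices met along $a_0,\dots,a_s$. A word with given sequences is determined by saying, for each vertex interior to one of the $a_i$, whether the string is cut there. The summand is therefore a tensor product of acyclic two-term complexes, one for each interior vertex. The words with no interior vertex have weight $s+1\leq m$ and correspond bijectively to the elements of $O_s(Z')$. The lemma follows.
\end{proof}

The next proof follows Goodwillie's: one filters by the powers of an ideal and shows that $S$ vanishes on the graded pieces. We carry out the second step in a way which visibly respects the weights and the simplices.

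\begin{lemm}\label{l:nil}
For every $e\geq0$ the map $S^e\colon HC_{3e}(F^1)\to HC_e(F^1)$ is zero.
\end{lemm}

\begin{proof}
We claim that $S=0$ on $HC_*(F^j/F^{j+1})$ for $j\geq1$. Let $X'$ be spanned by the words with exactly $j$ letters $r$, one of which is marked. In $F^j/F^{j+1}$ the differential replaces $x_t$ by $\partial x_t$, and $r_t$ by monomials with exactly one letter $r$. So the mark is inherited, and $X'$ is a precyclic complex. Summing over all markings and forgetting the mark are precyclic maps
$$F^j/F^{j+1}\longrightarrow X'\longrightarrow F^j/F^{j+1},$$
whose composition is multiplication by $j$. It is thus enough to treat $X'$.

The words whose marked letter lies in $a_0$ are preserved by the differential and by all face maps. They span a subcomplex of the first column of the cyclic bicomplex. Every marked word has exactly one rotation of this kind, so this subcomplex maps isomorphically onto $C^\lambda(X')$. Hence every class of $HC_*(X')$ is represented in the first column, and $S$ kills it. The claim is proved.

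Consequently $S$ maps $HC_*(F^j)$ into the image of $HC_*(F^{j+1})$. The image of $S^e$ then lies in the image of $HC_e(F^{e+1})$. This group is zero, since a word with $e+1$ letters $r$ has degree at least $e+1$.
\end{proof}

\begin{prop}\label{p:alg}
Let $z\in H_n(K)$ vanish in $H_n(Z)$. Let $k\geq0$, and put $e=n+2k$ and $m=3e+2$. Then the class $z\otimes[\CP^k]\in HC_e(X(K))$ vanishes in $HC_e(X(Z))$.
\end{prop}

\begin{proof}
The class $y=z\otimes[\CP^{k+e}]$ has degree $3e=m-2$. By Lemma \ref{l:flat} it defines an element of $HC_{3e}(X(K))$ which vanishes in $HC_{3e}(\bar X(Z))$. Its image in $HC_{3e}(X(Z))$ therefore comes from $HC_{3e}(F^1)$, and is killed by $S^e$ according to Lemma \ref{l:nil}. It remains to note that $S^ey=z\otimes[\CP^k]$.
\end{proof}

\section{Applications to loop space homology}

We now turn words into loops. Let $N^\ell$ be the cyclic space whose $s$-simplices are the cyclically composable tuples of paths $(\gamma_0,\dots,\gamma_s)$ in $M$ of total duration at most $\ell$ whose concatenation is contractible. Face maps concatenate, and degeneracies insert a path of duration zero.

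\begin{lemm}\label{l:loops}
There is an $S^1$-equivariant map $|N^\ell|\to\Lambda^\ell$ which sends each point to a reparametrization of the concatenation of its paths, by an affine change of parameter.
\end{lemm}

\begin{proof}
A point of $|N^\ell|$ is a finite configuration on $\R/\Z$ labelled by composable paths. Labels are concatenated when points collide, and the circle acts by rotating the configuration. Let $a$ be the total duration and $\Gamma\colon\R\to M$ the $a$-periodic concatenation. Lift the configuration to $\R$, and let $f(\tau)$ be the parameter of $\Gamma$ reached after running through the labels placed up to time $\tau$. Then $f(\tau+1)=f(\tau)+a$, so $\int_\tau^{\tau+1}f$ is an affine function of $\tau$ with slope $a$. The loop
$$\tau\longmapsto\Gamma\Big(\int_\tau^{\tau+1}f\Big)$$
is $1$-periodic and $a$-Lipschitz, and it does not depend on the origin chosen for $\Gamma$. It depends continuously and equivariantly on the point of $|N^\ell|$.
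\end{proof}

Assume now that $K\subset Z$ are as in Definition \ref{d:scale}. Call a path or a loop \emph{local in} a simplex $\sigma$ of $K$ if it lies in $\sigma$ and satisfies its Lipschitz bound for the Euclidean metric of side $L$.

\begin{lemm}\label{l:phi}
There is a precyclic map $\Phi$ from $X(Z)$ to the singular chains of $N^{mL}$. For each simplex $\sigma$ of $K$ it sends $X(\sigma)$ to chains of paths which are local in $\sigma$.
\end{lemm}

\begin{proof}
We assign to each letter of weight $q$ a singular chain, of the same degree, of paths of duration at most $qL$ with the appropriate end points. The choice will depend only on the string $t$ and on the face $\sigma$ which it spans. Chains are multiplied by means of the shuffle product and concatenation.

Put $\Phi(x_{ij})=p_{ij}$, where $p_{ii}$ has duration zero. Suppose first that $\sigma$ belongs to $K$. The paths local in $\sigma$, with given end points and duration at most $qL$, form a contractible space. Indeed, they correspond to the pairs formed by a number $a\leq qL$ and an $a$-Lipschitz map $[0,1]\to\sigma$, and these form a convex set. By induction on $q$ we can therefore choose $\Phi(x_t)$ in this space with boundary $\Phi(\partial x_t)$.

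Suppose next that $\sigma$ does not belong to $K$. Let $\Phi(x_{ijk})$ be a homotopy from $p_{ij}p_{jk}$ to $p_{ik}$ within $2L$. It is provided by condition (iii) if $i,j,k$ are distinct, and it obviously exists otherwise. For $q\geq3$ put
$$\Phi(x_t)=0,\qquad \Phi(r_t)=-\Phi(\partial x_t).$$
Then $\Phi$ commutes with the differentials on every $x_t$, and hence also on every $r_t=dx_t-\partial x_t$.

Finally, send $a_0\otimes\dots\otimes a_s$ to the shuffle product of the chains $\Phi(a_i)$. The total duration is at most $mL$. The concatenated loops are contractible, since they are homotopic to edge loops in one simplex of $Z$. The map is precyclic because the shuffle product is associative and graded commutative.
\end{proof}

For a subcomplex $K'$ of $K$, let $Y(K')\subset\Lambda^{mL}$ consist of the loops which are local in some simplex of $K'$. Shrinking each loop linearly to its mean value is an equivariant deformation retraction onto the constant loops. Thus $\Phi$, the map \eqref{f:jones} and Lemma \ref{l:loops} give a homomorphism
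$$\theta\colon HC_*(X(K'))\longrightarrow H^{S^1}_*(Y(K'))=H_*(K')\otimes H_*(\CP^\infty).$$
It commutes with $S$ and with the Mayer-Vietoris sequences in $K'$.

\begin{lemm}\label{l:theta}
The map $\theta$ is bijective in degrees less than $m-2$ and surjective in degree $m-2$.
\end{lemm}

\begin{proof}
Let $K'$ be a simplex. By Lemma \ref{l:flat} both sides agree with $H_*(\CP^\infty)$ up to degree $m-2$. In degree zero $\theta$ sends the generator $x_{ii}$ to the class of a constant loop. As $\theta$ commutes with $S$, it is bijective in this whole range. The general case follows from the five lemma, by induction on the number of simplices of $K'$.
\end{proof}

\begin{theo}\label{t:main}
If $M$ is rationally inessential at scale $L$, then
$$w_k(M)\leq(3n+6k+2)L\qquad\text{for all }k\geq0.$$
\end{theo}

\begin{proof}
Put $e=n+2k$ and $m=3e+2$. In degree $e$, both the source and the target of $\theta$ for $K'=K$ are identified with $H_*(M)\otimes H_*(\CP^\infty)$. On either side the kernel of $S^{k+1}$ in this degree is the line spanned by $y=[M]\otimes[\CP^k]$, since $M$ has no homology above degree $n$. By Lemma \ref{l:theta}, $\theta(y)$ is a nonzero multiple of $y$.

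The composition of $\theta$ with the map \eqref{f:const} to $H_e^{S^1}(\Lambda^{mL})$ factors through $HC_e(X(Z))$, by Lemma \ref{l:phi}. There $y$ vanishes by Proposition \ref{p:alg}. Hence \eqref{f:const} kills $y$ for $\ell=mL$.
\end{proof}

Theorem A follows from Proposition \ref{p:irie} and the case $k=0$ of Theorem \ref{t:main}. Theorem B follows from these together with Propositions \ref{p:lower} and \ref{p:upper}, since $\frac23(3n+2)\leq 2n+2$.

\section{On the non-oriented case}

The capacity $c^0_{HZ}$ does not decrease on passing to a finite cover \cite[Section 7]{FP}, and the function $\varphi$ depends only on the universal cover. Theorem B therefore has the following consequence.

\begin{coro}
Let $M$ be a closed connected nonorientable Riemannian $n$-manifold whose orientation cover $\overline M$ is rationally inessential. Then $c^0_{HZ}(DM)\leq(2n+2)\,\varphi(6\rho(\overline M))$. \qed
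\end{coro}

\section{On capacities and volume}

We return to oriented manifolds, and write $\FR$ for Gromov's filling radius and $sys_1$ for the length of the shortest noncontractible loop.

\begin{lemm}\label{l:cover}
If a finite cover $M'$ of $M$ satisfies $\FR(M')<R$ and $sys_1(M')>6R$, then $\rho(M)\leq R$.
\end{lemm}

\begin{proof}
This is the first step of Gromov's proof of the systolic inequality \cite{Gr1}. Subdivide a chain which fills $M'$ in its $R$-neighbourhood in $L^\infty(M')$, and move the vertices to nearest points of $M'$. We obtain a filling by tuples of points with mutual distances less than $2R$. Geodesic triangles with such vertices are contractible. So each tuple lifts to a tuple in $\widetilde M$ with the same distances, uniquely up to $\pi_1(M')$. Hence a nonzero multiple of $[M]$ vanishes in $H_n(C(2R))$.
\end{proof}

Guth \cite{Guth} proved that there is a $\delta_n>0$ with the following property: if all balls of radius $R$ in a closed Riemannian $n$-manifold have volume less than $\delta_nR^n$, then its filling radius is less than $R$. For the universal cover, this condition is a macroscopic form of positive scalar curvature.

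\begin{coro}\label{c:guth}
Assume that $\pi_1(M)$ is residually finite and that all balls of radius $R$ in $\widetilde M$ have volume less than $\delta_nR^n$. Then
$$c^0_{HZ}(DM)\leq(2n+2)\,\varphi(6R).$$
\end{coro}

\begin{proof}
Choose a finite cover $M'$ with $sys_1(M')>6R$. Its balls have no more volume than those of $\widetilde M$, so $\FR(M')<R$. Now apply Lemma \ref{l:cover} and Theorem B.
\end{proof}

\begin{exam}\label{e:ellipsoid}
The filling radius alone does not bound $w$. Let $M$ be the ellipsoid $x^2+y^2+z^2/a^2=1$ with $a\geq1$. The level sets of $z$ have diameter at most $\pi$, so $\rho(M)$ is bounded independently of $a$ \cite{Gr1}. We show that $w(M)\geq a$.

Along a geodesic of unit speed $\ddot z=-\mu z/a^2$, where $\mu>0$ everywhere and $\mu\leq4/3$ for $|z|\leq a/2$. Thus every closed geodesic meets the equator. If it is not contained in the equator, then either it reaches $|z|=a/2$, or the zeros of $z$ are at least $\pi a\sqrt3/2$ apart by Sturm comparison. In both cases its length is at least $a$.

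The curvature along the equator is $a^{-2}$, so its iterates of length less than $a$ are nondegenerate of index one. Below length $a$ the equivariant homology of the loop space relative to $M$ is therefore concentrated in degree one, and $[M]$ cannot die.
\end{exam}

Gromov conjectured that scalar curvature at least one forces a closed geodesic of length bounded in terms of the dimension. This is proved in dimension three in \cite{LMR}. According to \cite{OAI}, a manifold of positive scalar curvature is rationally inessential. By Theorem A, the conjecture and its analogue for the Hofer-Zehnder capacity would follow from a positive answer to the next question, which we leave open.

\begin{ques}
Is every closed oriented $n$-manifold of scalar curvature at least one rationally inessential at a scale depending only on $n$?
\end{ques}

\end{document}
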